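\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{CP}^3}
\newcommand{\rp}{\mathbb{RP}^3}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
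\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Invariant special Lagrangians in nearly K\"ahler $\mathbb{CP}^3$\\ via real $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aslan's classification of the special Lagrangians in nearly K\"ahler $\cp$ that are invariant under a three-dimensional group of automorphisms. Each $\SU(2)$ subgroup of $\Sp(2)$ is described by three real symmetric $2\times2$ matrices, and the Lagrangian condition reduces to a quadratic equation in one variable. The same matrices give the angle function and the fundamental cubic of the five examples, so no structure equations are needed.
\end{abstract}

The twistor space $\cp$ of the four-sphere is one of the four homogeneous nearly K\"ahler six-manifolds \cite{But10}. Its Lagrangian submanifolds are minimal, and they are the links of coassociative cones in a cone with holonomy $G_2$. Those with a large symmetry group are the basic examples of the theory.

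Aslan \cite{Asl22} proved that a three-dimensional symmetry group leaves only five possibilities, all homogeneous. His proof expresses moment-type maps in affine coordinates, separately for each $\SU(2)$ subgroup of $\Sp(2)$. It removes variables by a Chern class argument and solves the remaining polynomial systems. The orbits are then matched with solutions of the moving frame equations, from which their fundamental cubics are obtained. Liefsoens and Van der Veken \cite{LV26} gave explicit immersions of the examples and classified the extrinsically homogeneous Lagrangians, in a proof that invokes Aslan's theorem. On the $G_2$ side, Kawai \cite{Kaw13} used slices for the same actions on $S^4$ to study invariant coassociatives in $\Lambda^2_-S^4$. For the irreducible action he arrives at a system of ordinary differential equations.

This article gives a new proof of Aslan's classification, Theorem~\ref{thm:main}, including the geometric data in his table. The starting point, in Section~\ref{sec:normal}, is that every $\SU(2)$ subgroup of $\Sp(2)$ has generators $iA_1,jA_2,kA_3$ with $A_a$ real symmetric matrices. Up to symmetry, a point of $\cp$ is then a pair of unit vectors $v\in\R^2$ and $u\in\R^3$. The nearly K\"ahler form vanishes on its orbit exactly when
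\[
u_a(3\lambda_b\lambda_c-2\lambda_a)=0,\qquad\text{where }\lambda_a=v^TA_av,
\]
for all cyclic permutations $(a,b,c)$ of $(1,2,3)$. For the three subgroups this leads to
\[
\lambda(3\lambda-2)=0,\qquad \lambda(3\lambda^2-2)=0,\qquad \lambda(3\lambda+7)=0,
\]
and the five examples are read off from the roots in Section~\ref{sec:class}. The fundamental cubic comes from differentiating the lengths of three Killing fields as $v$ rotates. We end with brief proofs of the accompanying results of \cite{Asl22} on totally geodesic Lagrangians and on the flag manifold.

Several ingredients are borrowed. Testing the nearly K\"ahler form on the orbits of each subgroup is Aslan's strategy, and the nearly K\"ahler structure is described through the Hopf fibration in \cite{LV26}. Restricting to a geodesic normal to the orbits is the classical cohomogeneity one method \cite{HL71}, applied to these actions in \cite{Kaw13}. The $\lambda_a$ are, up to a constant, components of the quaternionic moment map of \cite{GL88}. Our contribution is the real normal form and the uniform computation it allows.

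\section{Background}

A nearly K\"ahler six-manifold $(M,g,J)$ carries a $(3,0)$-form $\psi$ such that $\omega=g(J\cdot,\cdot)$ satisfies $\dd\omega=3\re\psi$ and $\dd\im\psi=-2\omega\wedge\omega$. We call a submanifold \emph{isotropic} if $\omega$ vanishes on it. A three-dimensional isotropic submanifold $L$ is Lagrangian, and it is special Lagrangian by the first equation. Lagrangians are assumed to be connected. The \emph{fundamental cubic} of $L$ is
\[
C(X,Y,Z)=\omega(\sff(X,Y),Z),
\]
where $\sff$ is the second fundamental form. It is a totally symmetric tensor \cite{SS10}. Its stabiliser at a point is taken in $\SO(T_xL)\cong\SO(3)$.

\subsection{The nearly K\"ahler Structure on $\cp$}

Write $(e_1,e_2,e_3)=(i,j,k)$. Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. The group $\Sp(2)$ acts on $\HH^2$ from the left, scalars act from the right, and $\langle X,Y\rangle=\re X^*Y$. We regard $\cp$ as the set of complex lines $w\C\subset\HH^2$. The twistor fibration $\cp\to\mathbb{HP}^1=S^4$ is $w\C\mapsto w\HH$.

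For unit vectors $v\in\HH^2$ and $u=\sum u_ae_a\in\im\HH$, put
\[
[v,u]=vq\C,\qquad\text{where }q\in\Sp(1)\text{ and }qi\bar q=u.
\]
Thus $u$ parametrises the twistor fibre over $v\HH$, and $[vp,u]=[v,pu\bar p]$ for $p\in\Sp(1)$. A vector $X\in T_vS^7$ represents a tangent vector at $[v,u]$, namely the projection of $Xq$. Write $X=X_\cH+v\alpha$ with $v^*X_\cH=0$ and $\alpha\in\im\HH$, and let $\alpha^\perp$ be the part of $\alpha$ orthogonal to $u$. The nearly K\"ahler structure is defined by
\begin{equation}\label{eq:gJ}
g(X,X)=2|X_\cH|^2+|\alpha^\perp|^2,\qquad JX=X_\cH u-v\alpha^\perp u.
\end{equation}
For $u=i$ this is the usual definition, in the normalisation of \cite{Asl22,LV26}. The general case follows by multiplying by $q$. Since $\alpha^\perp u=\alpha\times u$, we get for $Y=Y_\cH+v\beta$
\begin{equation}\label{eq:omega}
\omega(X,Y)=2\langle X_\cH u,Y_\cH\rangle+\omega_\cV(X,Y),\qquad \omega_\cV(X,Y)=\langle u,\alpha\times\beta\rangle.
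\end{equation}
Here $\omega_\cV$ is the vertical part of $\omega$. Aslan's \emph{angle function} $\theta\colon L\to[0,\frac\pi4]$ can be defined by
\[
\cos2\theta=2\,\big\|\omega_\cV|_{TL}\big\|.
\]
The identity component of the automorphism group of $\cp$ is $\Sp(2)/\{\pm1\}$, see \cite{GM12}. Two submanifolds are \emph{congruent} if an element of $\Sp(2)$ maps one to the other.

\section{A Real Normal Form for $\SU(2)$ Actions}\label{sec:normal}

\subsection{Symmetric Matrices}

Let $A_1,A_2,A_3$ be real symmetric $2\times2$ matrices. Then $\xi_a=e_aA_a$ lies in $\mf{sp}(2)$ and generates a Killing field $X_a$ on $\cp$. From now on $v=v(t)=(\cos t,\sin t)^T$ is real, and a dot denotes $\dd/\dd t$. Define real functions $\lambda_a,h_a$ of $t$ by
\[
A_av=\lambda_av+h_a\dot v.
\]
At $[v,u]$ the field $X_a$ is represented by $\xi_av=h_a\dot ve_a+v\lambda_ae_a$. Its horizontal part is $h_a\dot ve_a$, and $\alpha=\lambda_ae_a$. As $\langle e_bu,e_c\rangle=-u_a$, formulae \eqref{eq:gJ} and \eqref{eq:omega} give
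\begin{gather}
g(X_l,X_m)=2h_l^2\delta_{lm}+\lambda_l\lambda_m(\delta_{lm}-u_lu_m),\label{eq:gX}\\
\omega_\cV(X_b,X_c)=u_a\lambda_b\lambda_c,\qquad \omega(X_b,X_c)=u_a(\lambda_b\lambda_c-2h_bh_c).\label{eq:omegaX}
\end{gather}

\begin{lma}\label{lma:iso}
Suppose that the $A_a$ are non-zero and satisfy
\begin{equation}\label{eq:jordan}
A_bA_c+A_cA_b=2A_a .
\end{equation}
Then the $\xi_a$ span a copy of $\mf{su}(2)$. The orbit of $[v,u]$ under the corresponding group is isotropic if and only if
\begin{equation}\label{eq:iso}
u_a(3\lambda_b\lambda_c-2\lambda_a)=0\qquad\text{for }a=1,2,3.
\end{equation}
\end{lma}

\begin{proof}
We have $[\xi_b,\xi_c]=e_a(A_bA_c+A_cA_b)=2\xi_a$. Evaluating \eqref{eq:jordan} as a quadratic form on $v$ gives $\lambda_b\lambda_c+h_bh_c=\lambda_a$. Substitute this into \eqref{eq:omegaX}.
\end{proof}

\subsection{The three Subgroups}

\begin{dfn}
Let $D=\diag(1,-1)$ and
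\[
R_a=\begin{pmatrix}\cos\frac{2\pi a}3&\sin\frac{2\pi a}3\\[2pt] \sin\frac{2\pi a}3&-\cos\frac{2\pi a}3\end{pmatrix}.
\]
The subgroups $K_1,K_2,K_3$ of $\Sp(2)$ are given by the triples
\[
K_1\colon\ A_a=\diag(0,1),\qquad K_2\colon\ (A_1,A_2,A_3)=(I,D,D),\qquad K_3\colon\ A_a=2R_a-I.
\]
\end{dfn}

The first two triples clearly satisfy \eqref{eq:jordan}. The third does because the reflections $R_a$ satisfy $R_1+R_2+R_3=0$ and $R_bR_c+R_cR_b=-I$.

\begin{lma}\label{lma:groups}
Every three-dimensional subalgebra of $\mf{sp}(2)$ is conjugate to the Lie algebra of $K_1$, $K_2$ or $K_3$.
\end{lma}

\begin{proof}
The subalgebra has an invariant inner product, and it is not abelian because $\Sp(2)$ has rank two. So it is $\mf{su}(2)$, and it is determined up to conjugacy by the representation of $\SU(2)$ on $\HH^2=\C^4$, see \cite[II.6]{BtD85}. In a quaternionic representation, the odd-dimensional irreducible summands have even multiplicity. This leaves $\C^2\oplus\C\oplus\C$, $\C^2\oplus\C^2$ and $S^3(\C^2)$. These are realised by $K_1,K_2,K_3$, since $A_1$ has eigenvalues $(0,1)$, $(1,1)$ and $(1,-3)$ respectively.
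\end{proof}

The group $K_2$ commutes with $\xi_0=iA_0$, where $A_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define $X_0,\lambda_0,h_0$ from $A_0$ as above, and put
\[
\hat K_1=K_1,\qquad \hat K_2=K_2\cdot\exp(\R\xi_0)\cong\U(2),\qquad \hat K_3=K_3.
\]

\begin{lma}\label{lma:slice}
Every $\hat K_n$ orbit in $\cp$ contains a point $[v(t),u]$.
\end{lma}

\begin{proof}
We must show that the great circle $t\mapsto v(t)\HH$ meets every orbit in the round $S^4$. Choose $t$ such that $h_1,h_2,h_3$ are non-zero, with $h_0$ in place of $h_1$ if $n=2$. This is possible since the matrices involved are not scalar. The tangent space of $S^4$ at $v\HH$ is $\dot v\HH$, and that of the orbit is $\dot v\im\HH$. So the great circle is the only geodesic normal to this orbit at $v\HH$. A shortest geodesic from this orbit to any other can be moved by the group so that it starts at $v\HH$. It is normal to the orbit, and therefore runs along the great circle.
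\end{proof}

Since $\hat K_n$ normalises $K_n$, it permutes the isotropic $K_n$ orbits. So it is enough to solve \eqref{eq:iso}. Different solutions will be identified by the matrices $pO\in\Sp(2)$, with $p\in\Sp(1)$ and $O\in\mathrm O(2)$, which act by
\begin{equation}\label{eq:sym}
pO\cdot[v,u]=[Ov,pu\bar p].
\end{equation}
Such a matrix normalises $K_n$ if conjugation by $p$ permutes the $e_a$ and conjugation by $O$ permutes the $A_a$ in the same way, both up to sign.

\subsection{The Angle Function and the Fundamental Cubic}

By \eqref{eq:gX}, the fields $X_a$ are orthogonal along the curve $\gamma(t)=[v(t),e_1]$. Their squared lengths there are
\begin{equation}\label{eq:ga}
g_1=2h_1^2,\qquad g_2=2h_2^2+\lambda_2^2,\qquad g_3=2h_3^2+\lambda_3^2.
\end{equation}
Put $\kappa_a=\dot g_a/g_a$. The sign $\propto$ means equality up to a non-zero factor.

\begin{lma}\label{lma:cubic}
Let $L$ be a special Lagrangian $\hat K_n$ orbit through $x=\gamma(t)$. Suppose that $X_1,X_2,X_3$ span $T_xL$, where for $n=2$ we replace $A_1$ by $A_0$. Then, in the orthonormal coordinates $y_a$ along the $X_a$,
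\[
\cos2\theta=\frac{2|\lambda_2\lambda_3|}{\sqrt{g_2g_3}},\qquad C\propto y_1(\kappa_1y_1^2+3\kappa_2y_2^2+3\kappa_3y_3^2).
\]
If $\kappa_1\kappa_2\kappa_3\neq0$, the stabiliser of $C$ is $\SO(2)$ when $\kappa_2=\kappa_3$ and $\Z_2$ otherwise. If $\kappa\propto(1,-1,0)$, it is $S_3$.
\end{lma}

\begin{proof}
The formula for $\theta$ follows from \eqref{eq:omegaX}. For Killing fields $X,Y$ tangent to $L$ and a normal vector $N$, the Killing equation gives
\[
2g(\sff(X,Y),N)=g(\nabla_XY+\nabla_YX,N)=-N\big(g(X,Y)\big).
\]
Hence $C(X,Y,Z)=\frac12(JZ)\big(g(X,Y)\big)$. By \eqref{eq:gJ} we have $JX_1=-h_1\dot\gamma$ at $x$, and $h_1\ne0$ since $X_1\neq0$. Therefore
\[
C(X_l,X_m,X_1)=-\tfrac12h_1\dot g_l\,\delta_{lm}.
\]
The scalar matrix $i$ fixes $x$ and normalises $\hat K_n$, so it preserves $L$. It acts on $T_xL$ as $\diag(1,-1,-1)$. Thus the components of $C$ that involve only $X_2$ and $X_3$ vanish, which proves the formula for $C$.

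If $\kappa_1\kappa_2\kappa_3\ne0$, the quadratic factor $Q$ is non-degenerate and hence irreducible. By unique factorisation, a rotation that preserves $C$ sends $(y_1,Q)$ to $\pm(y_1,Q)$. The minus sign is excluded because $\det(-Q)=-\det Q$. So the stabiliser consists of the rotations about the first axis that preserve $\kappa_2y_2^2+\kappa_3y_3^2$. If $\kappa\propto(1,-1,0)$, then $C\propto\re(y_1+iy_2)^3$, whose stabiliser is the group $S_3$ of rotations of space that preserve an equilateral triangle.
\end{proof}

\section{Classifying the invariant Special Lagrangians}\label{sec:class}

\subsection{$K_1$}

Here all $\lambda_a$ equal $\lambda=\sin^2t$, and $h_a^2=\lambda-\lambda^2$. Equation \eqref{eq:iso} reads
\[
\lambda(3\lambda-2)=0.
\]
If $\lambda=0$, then $[v,u]$ lies in the twistor fibre over $(1,0)^T\HH$, which $K_1$ fixes pointwise. If $\lambda=\frac23$, then $u$ is arbitrary. These solutions are all related by the matrices $p\diag(\pm1,\pm1)$, which normalise $K_1$.

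\begin{example}[The Berger sphere]
Let $L_1$ be the $K_1$ orbit of $[v,e_1]$ with $\lambda=\frac23$. Both entries of $v$ are non-zero, so $K_1$ acts freely on $L_1$. By \eqref{eq:ga},
\[
(g_1,g_2,g_3)=(2\lambda-2\lambda^2,\ 2\lambda-\lambda^2,\ 2\lambda-\lambda^2)=\tfrac49(1,2,2).
\]
So $L_1$ is a Berger sphere and $\cos2\theta=1$. Differentiating in $\lambda$ gives $\kappa\propto(-2,1,1)$, so $C$ has stabiliser $\SO(2)$.
\end{example}

We have proved the following.

\begin{lma}\label{lma:K1}
An isotropic $K_1$ orbit is congruent to $L_1$, or is a point of the fixed twistor fibre.
\end{lma}

\subsection{$K_2$}

Here $(\lambda_1,\lambda_2,\lambda_3)=(1,\lambda,\lambda)$ with $\lambda=\cos2t$. Moreover $h_0=\lambda$, $h_1=0$ and $h_2^2=h_3^2=1-\lambda^2$. Equation \eqref{eq:iso} reads
\[
u_1(3\lambda^2-2)=u_2\lambda=u_3\lambda=0.
\]
So either $\lambda^2=\frac23$ and $u=\pm e_1$, or $\lambda=0$ and $u\perp e_1$. The signed permutation matrices act transitively on the vectors $v$ with a given $\lambda^2$. The scalar $j$ reverses $e_1$, and the scalars $e^{is}$ rotate $u$ about $e_1$. All these matrices normalise $K_2$ and $\hat K_2$, so each of the two cases gives one example. To identify them, note that
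\[
K_2=\{z_1+z_2jD\mid z_1,z_2\in\C,\ |z_1|^2+|z_2|^2=1\}.
\]

\begin{example}[$S^1\times S^2$]
Let $L_2$ be the $\hat K_2$ orbit of $x=[v,e_1]$ with $\lambda^2=\frac23$. At $x$ the field $X_1$ vanishes, so $T_xL_2$ is spanned by $X_0,X_2,X_3$. By \eqref{eq:omegaX} for the triple $(A_0,D,D)$, we also have $\omega(X_0,X_2)=\omega(X_0,X_3)=0$. For this triple
\[
(g_1,g_2,g_3)=(2\lambda^2,\ 2-\lambda^2,\ 2-\lambda^2)=\tfrac43(1,1,1).
\]
So $L_2$ is Lagrangian and $\cos2\theta=1$. Differentiating in $\lambda^2$ gives $\kappa\propto(2,-1,-1)$, so $C$ has stabiliser $\SO(2)$.

The vector $\exp(s\xi_0)v=v\cos s+A_0v\,i\sin s$ lies in $\C^2$, and $A_0v$ is not parallel to $v$. Hence $(z_1+z_2jD)\exp(s\xi_0)$ fixes $x=v\C$ exactly when $z_2=0$ and $\sin s=0$. It follows that $L_2\cong\R/\pi\Z\times K_2/\U(1)=S^1\times S^2$.
\end{example}

\begin{example}[The real projective space, cf.\ \cite{Xu06}]
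Let $L_3$ be the $K_2$ orbit of $[v,e_2]$ with $\lambda=0$. Then $v$ and $Dv$ are orthonormal, and $K_2v$ is the unit sphere in $v\C\oplus Dvj\C$. The quaternion $q=(i+j)/\sqrt2$ satisfies $qi\bar q=e_2$ and $\C q=q(\R+j\R)$. So the element of $\Sp(2)$ with columns $vq$ and $Dvjq$ maps the standard $\rp$, the projectivisation of $(\R+j\R)^2$, onto $L_3$.

The standard $\rp$ is the fixed set of complex conjugation $w\mapsto jwj^{-1}$. This map is the composition of $j\in\Sp(2)$ with $[w,u]\mapsto[w,-u]$, so it is an isometry by \eqref{eq:gJ}. Thus $L_3$ is totally geodesic and $C=0$. Since $\lambda_2=\lambda_3=0$, the form $\omega_\cV$ vanishes on $L_3$ by \eqref{eq:omegaX}, and $\theta=\frac\pi4$.
\end{example}

The first case has only finitely many solutions $[v,u]$, so we have proved the following.

\begin{lma}\label{lma:K2}
An isotropic $K_2$ orbit is congruent to $L_3$, or lies in one of finitely many $\hat K_2$ orbits, each congruent to $L_2$.
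\end{lma}

\subsection{$K_3$}

Here $\lambda_a=2\cos(2t-\frac{2\pi a}3)-1$ and $h_a=-2\sin(2t-\frac{2\pi a}3)$. The $\lambda_a$ determine $v$ up to sign, and the addition formulae give
\begin{equation}\label{eq:trig}
\lambda_b+\lambda_c=-(\lambda_a+3),\qquad\lambda_b\lambda_c=\lambda_a(\lambda_a+3),\qquad h_a^2=3-2\lambda_a-\lambda_a^2.
\end{equation}
Equation \eqref{eq:iso} therefore reads
\[
u_a\lambda_a(3\lambda_a+7)=0.
\]
As $u\neq0$, some $\lambda_a$ equals $0$ or $-\frac73$. Both values occur, since $\lambda_a$ ranges over $[-3,1]$. Conjugation by the reflection $R_a$ fixes $A_a$ and exchanges $A_b$ with $A_c$, and every permutation of the axes $\R e_a$ is induced by a rotation. So by \eqref{eq:sym} we may permute the $\lambda_a$ freely. With $r=\sqrt{15}$, the first two identities in \eqref{eq:trig} leave
\[
(\lambda_1,\lambda_2,\lambda_3)=(0,0,-3)\qquad\text{or}\qquad(\lambda_1,\lambda_2,\lambda_3)=\tfrac13(-7,-1-r,-1+r).
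\]
In the first case the equations say that $u\perp e_3$. Here $h_3=0$, so $\exp(s\xi_3)v=ve^{-3sk}$, and this subgroup rotates $u$ about $e_3$. In the second case they say that $u=\pm e_1$, and the scalar $j$ exchanges the signs. In both cases we may take $u=e_1$. Call the two orbits $L_4$ and $L_5$.

By \eqref{eq:ga} and \eqref{eq:trig}, we have $g_1=6-4\lambda_1-2\lambda_1^2$ and $g_l=6-4\lambda_l-\lambda_l^2$ for $l=2,3$. Also $\dot\lambda_a=-\frac2{\sqrt3}(\lambda_b-\lambda_c)$. This gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &(g_a)&(\dd g_a/\dd\lambda_a)&(\dot\lambda_a)\propto&(\kappa_a)\propto\\\hline
L_4&(6,6,9)&(-4,-4,2)&(1,-1,0)&(1,-1,0)\\
L_5&\frac{10}9(4,5+r,5-r)&\frac23(8,r-5,-r-5)&(-2r,r+6,r-6)&(-4r,2r-9,2r+9)
\end{array}
\]
All $g_a$ are positive, so both orbits are three-dimensional and we have proved the following.

\begin{lma}\label{lma:K3}
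An isotropic $K_3$ orbit is congruent to one of the special Lagrangians $L_4$ and $L_5$.
\end{lma}

\begin{example}[The Chiang Lagrangian]
By Lemma~\ref{lma:cubic}, $L_4$ has $\theta=\frac\pi4$ and its cubic has stabiliser $S_3$. Since $\xi_3v=-3vk$, the poles $[v,\pm e_3]$ of the twistor fibre are the highest and lowest weight lines of $\xi_3$ in $S^3(\C^2)$. The point $[v,e_1]$ lies on the equator, so it is spanned by a sum of highest and lowest weight vectors of equal length. Thus $L_4$ is the orbit of the binary cubic $z_1^3+z_2^3$, which is the Lagrangian of \cite{Chi04}.
\end{example}

\begin{example}[The exceptional orbit]
On $L_5$ we have $|\lambda_2\lambda_3|=\frac{14}9$ and $\sqrt{g_2g_3}=\frac{10}9\sqrt{10}$. By Lemma~\ref{lma:cubic}, $\cos2\theta=\frac{7\sqrt2}{5\sqrt5}$ and the cubic has stabiliser $\Z_2$.

The orbit $L_5$ is covered by $\SU(2)$ with the left-invariant metric in which the $\xi_a$ are orthogonal of squared length $g_a$. By \cite[Theorem 4.3]{Mil76}, the Ricci eigenvalues of such a metric are $2\big(g_a^2-(g_b-g_c)^2\big)/(g_1g_2g_3)$. For $L_5$ these are the three distinct numbers $-\frac{99}{50}$ and $\frac{27}{50}(2\pm\sqrt{15})$.
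\end{example}

\subsection{The Classification}

\begin{thm}[Aslan]\label{thm:main}
Let $L$ be a special Lagrangian in $\cp$ that is preserved by a three-dimensional Lie group of nearly K\"ahler automorphisms. Then $L$ is congruent to $L_1$, $L_3$, $L_4$, $L_5$ or to an open subset of $L_2$. In particular, if $L$ is closed or complete, then it is homogeneous and congruent to one of the following five orbits.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
 &Description&$\theta$&Orbit of&Stabiliser of $C$\\\hline
$L_1$&Berger sphere&$0$&$K_1$&$\SO(2)$\\
$L_2$&$S^1\times S^2$&$0$&$\U(2)\supset K_2$&$\SO(2)$\\
$L_3$&totally geodesic $\rp$&$\pi/4$&$K_2$&$\SO(3)$\\
$L_4$&Chiang Lagrangian&$\pi/4$&$K_3$&$S_3$\\
$L_5$&distinct Ricci eigenvalues&$\frac12\arccos\frac{7\sqrt2}{5\sqrt5}\approx0.24$&$K_3$&$\Z_2$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
By Lemma~\ref{lma:groups} we may assume that some $K_n$ preserves $L$. Every $K_n$ orbit in $L$ is isotropic, so Lemmas~\ref{lma:K1}, \ref{lma:K2} and \ref{lma:K3} apply to it. If one of these orbits is congruent to $L_1$, $L_3$, $L_4$ or $L_5$, then it is compact and three-dimensional. It is therefore open and closed in $L$, and equals $L$.

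Otherwise $L$ lies in the twistor fibre fixed by $K_1$, or in a finite disjoint union of copies of $L_2$. The fibre is only two-dimensional, so $L$ is an open subset of one copy of $L_2$. The entries of the table were established in the five examples.
\end{proof}

\begin{rmk}
The proof also applies to equivariant immersions, and the conclusion then describes the image. Open subsets of $L_2$ do occur, since the product of an interval with $S^2$ is $K_2$ invariant. So a closedness or completeness assumption, implicit in \cite{Asl22}, is needed for homogeneity.
\end{rmk}

The theorem implies Aslan's classification of totally geodesic Lagrangians, see also \cite{LR24}. The subalgebra in the proof is the standard one for autoparallel submanifolds of reductive spaces \cite{Sag68}.

\begin{crl}
A totally geodesic special Lagrangian $L\subset\cp$ is congruent to an open subset of $\rp$.
\end{crl}

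\begin{proof}
Let $\mf{sp}(2)=\mf h\oplus\mf m$ be the naturally reductive decomposition at $x\in L$, and let $W=T_xL\subset\mf m$. The canonical connection differs from the Levi-Civita connection by a multiple of $\re\psi(\cdot,\cdot,J\cdot)$, see \cite{But10}. As $\re\psi$ vanishes on $L$, the submanifold $L$ is autoparallel for both connections. So $W$ is preserved by the canonical torsion and curvature, that is, $[W,W]_{\mf m}\subset W$ and $[[W,W]_{\mf h},W]\subset W$. Hence
\[
W\oplus\{A\in\mf h\mid[A,W]\subset W\}
\]
is a subalgebra. Its dimension exceeds the rank of $\Sp(2)$, so it contains a copy of $\mf{su}(2)$. The orbit of $x$ under the corresponding connected group is three-dimensional and contains the geodesics $\exp(sX)x$ for $X\in W$. It thus agrees with $L$ near $x$, and by homogeneity it is a totally geodesic Lagrangian. By Theorem~\ref{thm:main} it is congruent to $\rp$, because $C\neq0$ in the other four cases. Being connected and totally geodesic, $L$ is contained in it.
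\end{proof}

\subsection{The Flag Manifold}

For the nearly K\"ahler flag manifold $\mathbb F=\SU(3)/\mathbb T^2$, homogeneity is also proved in \cite{Asl22}, and the homogeneous Lagrangians are listed in \cite{Sto19}. Counting fixed points gives a proof without computation.

\begin{prop}
A special Lagrangian $L\subset\mathbb F$ that is preserved by a three-dimensional Lie group of nearly K\"ahler automorphisms is homogeneous.
\end{prop}

\begin{proof}
The automorphism group has Lie algebra $\mf{su}(3)$ by \cite{GM12}, which has rank two. As in Lemma~\ref{lma:groups}, $L$ is therefore preserved by $\SU(2)$, acting through a non-trivial representation on $\C^3$. The weights are $(1,0,-1)$ or $(2,0,-2)$. They are distinct, so a maximal torus of $\SU(2)$ fixes exactly six flags. An orbit of dimension less than three has a circle in its stabiliser, so it passes through one of these flags. These finitely many orbits cannot cover $L$. Thus $L$ contains a three-dimensional orbit, and is equal to it.
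\end{proof}

\end{document}
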